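\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cl}{\mathsf C}

\title{Gauge networks and the spectral action on curved manifolds}
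\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcolli and van Suijlekom computed the quartic spectral action of a quiver representation on the flat four-dimensional lattice. We show that on every closed spin manifold of even dimension $d$, representations of weighted quivers reproduce the whole Chamseddine--Connes spectral action, gravity included. With $O(l^{-d})$ vertices, polylogarithmic valence and a cutoff $\Lambda\propto l^{-1}$, the spectral action of the quiver is twice that of the almost-commutative manifold, up to an error smaller than any power of $l$. With bounded valence the error is $O(\Lambda^d(\Lambda l)^k)$ for any prescribed $k$. The multiplicity two and the order of the number of vertices are optimal.

The quivers do not depend on the gauge and Higgs fields, and the Higgs field is arbitrary although all vertex Dirac operators vanish. For the cubic lattice we also find the Yang--Mills--Higgs couplings for every smooth even test function.
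\end{abstract}
\maketitle

\section{Introduction}

We prove that the Dirac operators of gauge networks can carry the full spectral action of an almost-commutative manifold, with its gravitational, gauge and Higgs terms, to all orders in the cutoff.

\smallskip

The Dirac operator of an almost-commutative manifold has the form $D_\Phi=D+\gamma\Phi$, where $D$ is a twisted spin Dirac operator and $\Phi$ is a Higgs field. In four dimensions the expansion of $\Tr f(D_\Phi/\Lambda)$ for large $\Lambda$ contains the Einstein--Hilbert, Yang--Mills and Higgs actions \cite{CC}, \cite{vS}. Marcolli and van Suijlekom \cite{MvS} replaced the manifold by a quiver, represented in a category of finite spectral triples, and defined a Dirac operator for a quiver embedded in any spin manifold. They computed its spectral action for the flat lattice $l\Z^4$, with $f(x)=x^4$ and $\Lambda\propto l^{-1}$. The result is the Wilson action with Higgs terms, and a formal continuum limit gives a Yang--Mills--Higgs functional.

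\smallskip

P\'erez-S\'anchez \cite{PS2} observed that the morphisms of this category make the vertex Dirac operators covariantly constant, so that they do not provide a dynamical Higgs field. In \cite{PS1} he used a different operator, without spinors, expanded its polynomial spectral actions in closed paths, and obtained Yang--Mills--Higgs theory on flat space of any dimension, with a Higgs field coming from loops of the quiver. These computations do not include gravity, and they do not compare the action of a quiver with $\Tr f(D_\Phi/\Lambda)$.

\smallskip

Such a comparison has to deal with fermion doubling \cite{NN}. The usual remedy is the Wilson term \cite{Wi}. It gives norm resolvent convergence on flat lattices \cite{CGJ}, and it has been tested numerically on triangulated spheres \cite{Br}. Furuta and Matsuo \cite{FM} prove norm resolvent convergence and an index theorem for Wilson--Dirac integral operators on closed manifolds, and announce a discrete version. However, a Wilson term is not Clifford multiplication along an edge, so it is not available in a gauge network. Moreover, at $\Lambda\propto l^{-1}$ a positive proportion of all eigenvalues contributes to the action, while the Yang--Mills term has relative size $l^4$. Resolvent convergence says nothing at this precision.

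\smallskip

In Section \ref{sec:main} we state the main result, Theorem \ref{thm:main}. For cutoff functions $f$ and $\Lambda$ up to a constant times $l^{-1}$, it gives
$$
\Tr f(D_{\Gamma_l,L}/\Lambda)=2\Tr f(D_\Phi/\Lambda)+O(l^\infty)
$$
on suitable quivers $\Gamma_l$ in any closed spin manifold of even dimension. The category and the form of the Dirac operator are those of \cite{MvS}, except that the scalar coefficient of each edge is taken as part of the geometry of the quiver. We also show that the factor two cannot be removed.

\smallskip

In Section \ref{sec:quiver} we construct the quivers. They have two sheets, and the Higgs field sits on the edges between the sheets, in the spirit of Connes and Lott \cite{CL} and of \cite{PS1}. As in the minimally doubled fermions of Karsten and Wilczek \cite{Ka}, \cite{Wz}, a Wilson term is multiplied by a gamma matrix in a preferred direction. Sections are distributed over charts by a quadratic partition of unity, a standard device which is applied to Laplacians in \cite{He}. The new difficulties are that a manifold need not have a global preferred direction, that every coupling must point along its own edge, and that the gluing must be accurate to arbitrary order.

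\smallskip

In Section \ref{sec:limit} we compare the two spectra by sampling and interpolation, a strategy familiar from graph Laplacians \cite{BIK}, and prove Theorem \ref{thm:main}. In Section \ref{sec:cubic} we return to the cubic lattice with the unmodified operator of \cite{MvS}, and compute its continuum expansion for all smooth even $f$ and all even dimensions.

\section{Quivers in a spin manifold and their spectral action}\label{sec:main}

Throughout, $M$ is a closed connected Riemannian spin manifold of even dimension $d\ge2$, with spinor bundle $\cS$ and grading $\gamma$. We identify vectors with covectors. Clifford multiplication satisfies $c(v)^*=-c(v)$ and $c(v)^2=-|v|^2$. We write $O(l^\infty)$ for a quantity that is $O(l^m)$ for every $m$.

\subsection{Weighted quivers and their Dirac operators}

The category $\cC$ of \cite{MvS} has finite spectral triples $(A,H,D)$ as objects. A morphism is a unital $*$-homomorphism together with a unitary $L$ that implements it and intertwines the Dirac operators. The full subcategory with $D=0$ is $\cC_0$. A representation of a quiver assigns an object $(A_v,H_v,D_v)$ to each vertex and a morphism, with unitary $L_e$, to each edge.

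\begin{defn}
A \emph{weighted quiver} $\Gamma$ in $M$ is a finite quiver whose vertices are distinct points of $M$ and whose edges are geodesic segments, each with a weight $w_e\in\R$. Edges may cross or be repeated. Let $\dot e$ be the initial unit tangent of $e$. For a representation of $\Gamma$, put $K_e=w_e\Hol(e,\nabla^{\cS})c(\dot e)\otimes L_e$, and define on $\bigoplus_v\cS_v\otimes H_v$
\begin{equation}\label{eq:dirac}
(D_{\Gamma,L}\psi)_v=\sum_{t(e)=v}K_e\psi_{s(e)}+\sum_{s(e)=v}K_e^*\psi_{t(e)}+\gamma D_v\psi_v .
\end{equation}
\end{defn}

In \cite{MvS} the scalar $w_e$ is tied to the edge length and to a frame condition at $s(e)$, which gives $|w_e|=1/2l$ on the cubic lattice. We do not impose this normalization.

\begin{defn}
A \emph{background} consists of a Hermitian vector bundle $E\to M$, a unitary connection $\nabla^E$ and a self-adjoint endomorphism $\Phi$ of $E$, all smooth. We write $D$ for the Dirac operator on $\cS\otimes E$, and $D_\Phi=D+\gamma\Phi$.

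Suppose that every edge of $\Gamma$ has a \emph{charge} $q_e\in\{0,1,-1\}$ and that $l\|\Phi\|\le1$. The \emph{sampled representation} of $\Gamma$ in $\cC_0$ has objects $(\End E_v,E_v,0)$ and morphisms $(\Ad L_e,L_e)$, where
\begin{equation}\label{eq:sample}
L_e=\Hol(e,\nabla^E)\,\exp\big(iq_e\arcsin(l\Phi(s(e)))\big).
\end{equation}
\end{defn}

Since $D_v=0$, the constraint pointed out in \cite{PS2} puts no restriction on $\Phi$.

\subsection{The continuum limit of the spectral action}

\begin{thm}\label{thm:main}
Let $k\in\{1,2,\dots,\infty\}$. Put $r=1$ if $k<\infty$ and $r=\log^2(1/l)$ if $k=\infty$. For small $l>0$ there are weighted quivers $\Gamma_l$ with charges, depending only on $M$, $k$ and $l$, which have $O(l^{-d})$ vertices, valence $O(r^d)$, edge lengths $O(rl)$ and weights $O(l^{-1})$. For every background, the sampled representations satisfy the following as $l\to0$.
\begin{enumerate}
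\item If $k<\infty$, then for every even Schwartz function $f$, uniformly in $1\le\Lambda\le l^{-1}$,
$$
\Tr f(D_{\Gamma_l,L}/\Lambda)=2\Tr f(D_\Phi/\Lambda)+O\big(\Lambda^d(\Lambda l)^k\big).
$$
\item If $k=\infty$, there is $\kappa>0$, independent of the background, such that for every even Lipschitz function $f$ supported in $[-1,1]$, uniformly in $1\le\Lambda\le\kappa l^{-1}$,
$$
\Tr f(D_{\Gamma_l,L}/\Lambda)=2\Tr f(D_\Phi/\Lambda)+O(l^\infty).
$$
\end{enumerate}
\end{thm}

For $d=4$ and even Schwartz $f$ one has
$$
\Tr f(D_\Phi/\Lambda)=2f_4\Lambda^4a_0+2f_2\Lambda^2a_2+f(0)a_4+O(\Lambda^{-2}),\qquad f_j=\int_0^\infty f(x)x^{j-1}dx,
$$
where the $a_j$ are the heat coefficients of $D_\Phi^2$ \cite{CC}, \cite{EGV}. Inserting their values from \cite{vS} gives the next statement. In it $N$ is the rank of $E$, $iF$ is the curvature of $\nabla^E$, and $C_{\mu\nu\rho\sigma}$ is the Weyl tensor.

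\begin{corl}\label{corl:4d}
Let $d=4$. Take either $k=\infty$, $\Lambda=\kappa/l$ and $f$ smooth, even and supported in $[-1,1]$, or $k<\infty$, $1\le\Lambda\le l^{-k/(k+6)}$ and $f$ even and Schwartz. Then
\begin{align*}
\Tr f(D_{\Gamma_l,L}/\Lambda)={}&\frac1{\pi^2}\int_M\Big(Nf_4\Lambda^4-f_2\Lambda^2\big(\tfrac N{12}\,\mathrm{scal}+\tr\Phi^2\big)\Big)\\
&+\frac{f(0)}{4\pi^2}\int_M\tr\Big(\tfrac13F_{\mu\nu}F^{\mu\nu}+\nabla_\mu\Phi\nabla^\mu\Phi+\Phi^4+\tfrac16\,\mathrm{scal}\,\Phi^2\Big)\\
&-\frac{Nf(0)}{160\pi^2}\int_MC_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\frac{11}{90}Nf(0)\chi(M)+O(\Lambda^{-2}).
\end{align*}
\end{corl}

\subsection{Optimality}

By Weyl's law, $\Tr f(D_\Phi/\Lambda)$ is of order $\Lambda^d$ for a non-zero cutoff function $f\ge0$. An approximating quiver with fibers $\cS_v\otimes E_v$ therefore needs at least a constant times $\Lambda^d$ vertices. Theorem \ref{thm:main}(2) attains this order. The multiplicity is also the least possible, by an argument of Nielsen--Ninomiya type.

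\begin{prop}
On every $M$ there is a background with $\Phi=0$ and the following property. Suppose that $m$ is an integer and that a sequence of representations in $\cC$ of weighted quivers satisfies $\Tr f(D_{\Gamma,L})\to m\Tr f(D)$ for all even $f\in C_c^\infty(\R)$. Then $m$ is even.
\end{prop}

\begin{proof}
Let $D_0$ be the edge part of \eqref{eq:dirac}. It anticommutes with $\gamma$ and commutes with $D_1=\bigoplus D_v$, so $D_{\Gamma,L}^2=D_0^2+D_1^2$. On each eigenspace of $D_1$ the two eigenspaces of $\gamma$ have equal dimension. There $D_0^2=X^*X\oplus XX^*$ for a square matrix $X$. Thus every eigenvalue of $|D_{\Gamma,L}|$ has even multiplicity.

Choose an even $f\in C_c^\infty(\R)$ with $0\le f\le1$ and $f(0)=1$ that vanishes at the non-zero eigenvalues of $D$. Then $\Tr f(D_{\Gamma,L})$ is within $2\Tr(f-f^2)(D_{\Gamma,L})$ of an even integer, and this bound tends to zero. Hence $m\dim\ker D$ is even.

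It remains to find $E$ with odd index. If $\hat A(M)$ is odd, take the trivial line bundle. Otherwise, pull back a Bott bundle on $S^d$ along a map of degree one. By the Atiyah--Singer theorem the index is then $\operatorname{rk}(E)\hat A(M)\pm1$.
\end{proof}

\section{Two-sheeted quivers}\label{sec:quiver}

The operator that we discretize is
\begin{equation}\label{eq:DD}
\DD=\begin{pmatrix}D&i\Phi\\-i\Phi&-D\end{pmatrix}\quad\text{on }\cH=L^2(M,\cS\otimes E)^{\oplus2}.
\end{equation}
It acts as $D\pm\gamma\Phi$ on the subspaces $\{(\psi,\mp i\gamma\psi)\}$, and $D-\gamma\Phi=-\gamma D_\Phi\gamma$. So $\Tr f(\DD/\Lambda)=2\Tr f(D_\Phi/\Lambda)$ for even $f$.

\subsection{From scalar matrices to Dirac operators}

For nearby $x,y\in M$, let $P_{xy}$ be parallel transport in $\cS\otimes E$ along the short geodesic from $y$ to $x$. Put
$$
v_{xy}=\exp_x^{-1}y,\qquad K(x,y)=c(v_{xy})P_{xy}.
$$
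Then $K(x,y)^*=K(y,x)$. For a real matrix $A$ that couples nearby points, define
$$
\Cl(A)_{xy}=A_{xy}K(x,y).
$$
We have $\Cl(A)^*=\Cl(A^t)$. The entry $\Cl(A)_{xy}$ is the operator $K_e$ of an edge from $y$ to $x$ with charge zero and weight $-A_{xy}\dist(x,y)$.

For a real scalar differential operator $\mathcal L$ of order at most two, define in the same way
$$
(\Cl(\mathcal L)\psi)(x)=\mathcal L_y\big(K(x,y)\psi(y)\big)\big|_{y=x}.
$$
The zeroth order part of $\mathcal L$ does not contribute. Let $Y$ be a vector field, $\mathsf a$ a symmetric endomorphism of $TM$ and $(e_j)$ an orthonormal frame. A computation in normal coordinates at $x$ gives
\begin{equation}\label{eq:lift}
\Cl(\partial_Y)=c(Y),\qquad \Cl\big(\tfrac12\dv\mathsf a\grad\big)=\sum_jc(\mathsf ae_j)\nabla_{e_j}+\tfrac12c(\dv\mathsf a).
\end{equation}
The second operator is symmetric, and for $\mathsf a=1$ it is $D$.

\begin{lma}\label{lma:mirror}
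Let $h$ be a function without critical points on an open set, let $\xi=dh/|dh|$, and let $\mathsf r=1-2\xi\otimes\xi$ be the reflection in $\xi^\perp$. Then $\Cl(\frac12\dv\mathsf r\grad)=c(\xi)Dc(\xi)$.
\end{lma}

\begin{proof}
We have $c(\xi)c(v)c(\xi)=c(\mathsf rv)$. Hence
$$
c(\xi)Dc(\xi)=\sum_jc(\mathsf re_j)\nabla_{e_j}+\sum_jc(\xi)c(e_j)c(\nabla_{e_j}\xi).
$$
The last sum has Clifford degrees one and three, and its part of degree three is $\xi\wedge d\xi=0$. So the two operators in the statement differ by Clifford multiplication by a real vector field. This difference is skew, and both operators are symmetric, so it vanishes.
\end{proof}

\begin{rem}
If $A$ is a symmetric convolution on $l\Z^d$ and the background is trivial, the symbol of $\Cl(A)$ is proportional to Clifford multiplication by the gradient of the symbol of $A$. A Morse function on the $d$-torus has at least $2^d$ critical points. This is why we do not work with a single lattice.
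\end{rem}

\subsection{Patches and direction fields}\label{sec:patches}

Take a coordinate ball $\{\tau<5\}$ in $M$, where $\tau$ is the radial coordinate. Put
$$
O_0=\{\tau<2\},\qquad O_1=\{1<\tau<4\},\qquad O_2=M\setminus\{\tau\le3\}.
$$
Let $h_0$ be a coordinate function and $h_1=\tau$. Let $h_2$ be a Morse function on $M$ whose finitely many critical points have been moved into $\{\tau<1\}$ by a diffeomorphism. Then $\xi_i=dh_i/|dh_i|$ is defined on $O_i$. Choose real $\vartheta_i\in C_c^\infty(O_i)$ with $\sum\vartheta_i^2=1$ that depend only on $\tau$ in the ball.

Call a chart in $O_i$ \emph{adapted} if $x^1=h_i$ and $x^2,\dots,x^d$ are constant along the gradient lines of $h_i$. Such charts exist near every point of $O_i$. In them $g^{1j}=g_{1j}=0$ for $j\ge2$, and $\xi_i=\partial_1/|\partial_1|$.

Cover $M$ by finitely many small open balls $\mathcal B_\alpha$. Choose real $\rho_\alpha,\tilde\rho_\alpha\in C_c^\infty(\mathcal B_\alpha)$ with $\sum\rho_\alpha^2=1$ and $\tilde\rho_\alpha\rho_\alpha=\rho_\alpha$. A \emph{patch} is a pair $a=(i,\alpha)$ such that $\mathcal B_\alpha$ meets $\supp\vartheta_i$. If the balls are small enough, each patch has an adapted chart in $O_i$ containing open coordinate cubes $\Omega_a,U_a$ with $\mathcal B_\alpha\Subset\Omega_a\Subset U_a$, and with $U_a$ relatively compact in the chart. Put $\xi_a=\xi_i$ and $\chi_a=\vartheta_i\rho_\alpha$, so that $\sum_a\chi_a^2=1$.

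\begin{lma}\label{lma:Y}
There are vector fields $Y^\pm_{ab}=-Y^\pm_{ba}$, compactly supported in $\Omega_a\cap\Omega_b$, such that
$$
\sum_bY^+_{ab}\chi_b=d\chi_a,\qquad c(Y^-_{ab})=c(\xi_a)c(Y^+_{ab})c(\xi_b).
$$
\end{lma}

\begin{proof}
For $a=(i,\alpha)$ and $b=(j,\beta)$ put
$$
Y^+_{ab}=\delta_{ij}(\rho_\beta d\rho_\alpha-\rho_\alpha d\rho_\beta)+\delta_{\alpha\beta}\tilde\rho_\alpha(\vartheta_jd\vartheta_i-\vartheta_id\vartheta_j).
$$
The first identity follows from $\sum\rho_\beta^2=\sum\vartheta_j^2=1$. We must check that the triple product has Clifford degree one. If $i=j$, it is $c(\mathsf rY^+_{ab})$. If $i\ne j$ and $Y^+_{ab}\neq0$, then one of $i,j$ equals $1$ and $Y^+_{ab}$ is a multiple of $\xi_1$. Two adjacent factors then multiply to a scalar. Antisymmetry of $Y^-$ follows by taking adjoints.
\end{proof}

\subsection{Difference and interpolation operators}\label{sec:stencils}

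We choose a real function $\varphi$ on $\R^d$, and an even $2\pi$-periodic function $\omega\ge0$ of mean one.

If $k<\infty$, put $n=2k+4$ and let $\omega(t)$ be a multiple of $(1-\cos t)^{n/2}$. Let $\varphi$ be the $d$-fold tensor product of the cardinal function for piecewise Lagrange interpolation at the $n$ nearest integers. It is Lipschitz and compactly supported. For polynomials $q$ of degree less than $n$ it satisfies
\begin{equation}\label{eq:reproduce}
\sum_{j\in\Z^d}\varphi(x-j)q(j)=q(x),\qquad\int\varphi(x)q(x)\,dx=q(0).
\end{equation}
The second identity follows from the first by integration over a unit cell.

If $k=\infty$, let $\hat\varphi$ be real and even, equal to $1$ on $[-1,1]^d$ and supported in $[-2,2]^d$. Let $\omega$ vanish exactly on $[-1,1]$ modulo $2\pi$. Take both in the Gevrey class of order $3/2$. By Poisson summation, \eqref{eq:reproduce} holds for all polynomials, and for $q(x)=e^{ip\cdot x}$ with $p\in[-1,1]^d$. The functions $\varphi$ and $\nabla\varphi$, and the Fourier coefficients of the multipliers below, decay like $\exp(-\mathrm{const}\,|x|^{2/3})$. We multiply $\varphi$ and these coefficients by an even smooth cutoff at distance $r=\log^2(1/l)$. This changes all operators by $O(l^\infty)$, and we do not show it in the notation.

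In both cases define the periodic functions
$$
\sigma(t)=\int_0^t(1-\omega),\qquad \Pi(p)=\prod_{j=2}^d\Big(1-\frac{\omega(p_j)}{\max\omega}\Big),\qquad W(p)=1-\sigma'(p_1)\Pi(p).
$$
For some constant $C_0$ they satisfy
\begin{equation}\label{eq:symbols}
\omega(p_\mu)+|\partial_\mu\Pi(p)|^2\le C_0W(p),\qquad |e^{it}-1|^2\le C_0\big(\sigma(t)^2+\omega(t)\big).
\end{equation}
Indeed, $\max\omega\ge1$ gives $W\ge1-\prod_{\mu=1}^d(1-\omega(p_\mu)/\max\omega)$, and $\omega'^2\le C_0\omega$ holds for every smooth non-negative periodic function. The second inequality holds because $\sigma'(0)=1$ and the only common zero of $\sigma$ and $\omega$ is $0$.

Let $V_a=l\Z^d\cap\Omega_a$, in the coordinates of patch $a$. Give each point the mass $l^d$, and extend functions on $V_a$ by zero. Define Fourier multipliers by $(e^{ij\cdot\hat p}u)(x)=u(x+lj)$, and put $\partial^l_\mu=il^{-1}\sigma(\hat p_\mu)$, a real antisymmetric matrix. With $\varrho_a=(\det g)^{1/4}$, define sampling and interpolation by
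$$
S_aF=(\varrho_aF)|_{V_a},\qquad J_au=\sum_{y\in V_a}u(y)\varphi_y,\qquad\varphi_y(z)=\varrho_a(z)^{-1}\varphi\Big(\frac{z-y}l\Big).
$$
We regard $J_a$ as a map into $L^2(M)$. Put $m_{ab}=\delta_{ab}-\chi_a\chi_b$. At each point this matrix is an orthogonal projection that annihilates $(\chi_b)_b$. The real matrices that we need are
\begin{align*}
A^\pm_a&=\tfrac12\Big(\pm\partial_1^lg^{11}\partial_1^l+\sum_{\mu,\nu\ge2}\partial_\mu^lg^{\mu\nu}\partial_\nu^l\Big),& B_a&=|\partial_1|^{-1}\partial_1^l\,\Pi(\hat p),\\
I^\pm_{ab}&=J_a^*\big(\partial_{Y^\pm_{ab}}+\tfrac12\dv Y^\pm_{ab}\big)J_b,& G_{ab}&=J_a^*m_{ab}\partial_{\xi_b}J_b.
\end{align*}
Those in the first row are compressed to $V_a$. Note that $A_a^\pm$ is symmetric and $(I^\pm_{ab})^t=I^\pm_{ba}$.

\subsection{The quiver}\label{sec:construction}

Let $\cK_a=\ell^2(V_a,\cS\otimes E)$ and $\cK=\bigoplus_a\cK_a$. Let $\pi_a$ be the indicator function of $V_a\setminus\supp\chi_a$. The construction involves a number $\epsilon\in(0,1]$, which is fixed in Proposition \ref{prop:stable} independently of $l$ and of the background. Define block operators on $\cK$ by
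\begin{align*}
T^\pm_{ab}&=\delta_{ab}\Cl(A_a^\pm)-\Cl(I^\pm_{ab}),\\
Z_{ab}&=\delta_{ab}\big(l^{-1}(1+\pi_a)+i\Phi\big)c(\xi_a)-l^{-1}\delta_{ab}\Cl(B_a)+\epsilon l^{-1}\Cl(G_{ab}).
\end{align*}
Consider the self-adjoint operator
\begin{equation}\label{eq:block}
\begin{pmatrix}T^+&Z\\Z^*&T^-\end{pmatrix}\quad\text{on }\cK\oplus\cK .
\end{equation}

The vertices of $\Gamma_l$ are two copies, or sheets, of $\coprod_aV_a$. Each adjoint pair of entries of type $\Cl$ gives an edge of charge zero. The first term of $Z$ gives three edges from the second copy of $x\in V_a$ to the first, in the direction $\xi_a$. Their weights are $l^{-1}(1+\pi_a(x))$, $1/2l$ and $-1/2l$, and their charges are $0$, $1$ and $-1$. By \eqref{eq:sample}, the last two add up to $i\Phi c(\xi_a)$.

So far some vertices lie at the same point of $M$, and these three edges have length zero. Move the vertices of the first sheet by at most $e^{-1/l}$ to make them distinct. Place each vertex of the second sheet at a new point, at most $e^{-1/l}$ behind its partner on the geodesic with direction $\xi_a$. Keep the scalar matrices, the charges and the three weights unchanged. This defines $\Gamma_l$.

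The bounds on vertices, valence, lengths and weights in Theorem \ref{thm:main} follow from the range and decay of the kernels. Identify fibers by parallel transport along the displacements. Since $K$ and $\Phi$ are smooth, $D_{\Gamma_l,L}$ differs from \eqref{eq:block} by $O(l^\infty)$ in norm. This changes the traces in Theorem \ref{thm:main} by $O(l^\infty)$. So it suffices to study the conjugate of \eqref{eq:block} by $\diag(1,\hat c)$, where $\hat c=\bigoplus_ac(\xi_a)$:
$$
\DD_l=\begin{pmatrix}T^+&Z\hat c^*\\\hat cZ^*&\hat cT^-\hat c^*\end{pmatrix}.
$$

\section{The continuum limit of the spectrum}\label{sec:limit}

From now on $l$ is small, depending on the background. Positive constants $c_0,C_0$ depend only on the choices in Sections \ref{sec:patches} and \ref{sec:stencils}. Constants $C$, and those implied by $O(\cdot)$, may also depend on the background. Operator estimates are in norm. By Schur's test, $\|\DD_l\|\le C_0/l$.

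Let $\cH_\nu\subset\cH$ be the spectral subspace $\{|\DD|\le\nu\}$. For $\nu\ge1$, Weyl's law and elliptic regularity give
\begin{equation}\label{eq:weyl}
\dim\cH_\nu\le C\nu^d,\qquad\|\psi\|_{H^j}\le C_j\nu^j\|\psi\|\quad(\psi\in\cH_\nu).
\end{equation}
We compare sections with lattice data by the maps
$$
(R\psi)_a=S_a(\chi_a\psi),\qquad(\cJ_au)(z)=\sum_{y\in V_a}\varphi_y(z)P_{zy}u(y),
$$
applied to each of the two components.

\subsection{Consistency}

\begin{prop}\label{prop:consistent}
There is $\delta\in(0,1]$, independent of the background if $k=\infty$, such that for $1\le\nu\le\delta/l$ and unit vectors $\psi\in\cH_\nu$,
$$
l\|\DD_lR\psi-R\DD\psi\|+\sum_a\|\cJ_a^*\chi_a\psi-(R\psi)_a\|+\big|\|R\psi\|^2-1\big|\le\eta\le\tfrac12 .
$$
Here $\eta=C(\nu l)^{2k+2}$ if $k<\infty$, and $\eta=O(l^\infty)$ if $k=\infty$.
\end{prop}

\begin{proof}
Each of our matrices $A$, from patch $b$ to patch $a$, has an associated scalar differential operator $\mathcal L$. For $I^\pm_{ab}$ and $G_{ab}$ it is the operator between $J_a^*$ and $J_b$. For $A_a^\pm$ and $B_a$ we replace $\partial_\mu^l$ by $\partial_\mu$ and $\Pi$ by $1$, and conjugate by $\varrho_a$. The operators obtained from $A_a^\pm$ are real and symmetric on $L^2(M)$. Up to terms of order zero they are therefore $\frac12\dv\grad$ and $\frac12\dv\mathsf r\grad$, and $B_a$ gives $\partial_{\xi_a}$. Transposed matrices correspond to formal adjoints.

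\emph{The algebraic identity.} Suppose first that each $\Cl(A)S_b$ is replaced by $S_a\Cl(\mathcal L)$. Let $\phi$ be a section of $\cS\otimes E$. By \eqref{eq:lift} and Lemma \ref{lma:Y}, $(T^+R\phi)_a$ becomes
$$
S_a\Big(D\chi_a\phi-\sum_bc(Y^+_{ab})\chi_b\phi\Big)=S_a(\chi_aD\phi).
$$
By Lemmas \ref{lma:mirror} and \ref{lma:Y}, $(T^-\hat c^*R\phi)_a$ becomes $c(\xi_a)$ times the same expression. So $\hat cT^-\hat c^*R\phi$ becomes $-RD\phi$. In $Z\hat c^*R\phi$ and $\hat cZ^*R\phi$, the term with $B_a$ cancels the term $l^{-1}c(\xi_a)$. The term with $\pi_a$ vanishes because $\pi_a\chi_a=0$. The term with $G$ vanishes because $\sum_bm_{ab}\chi_b=0$. What remains is $i\Phi R\phi$ and $-i\Phi R\phi$ respectively. Thus the replacement turns $\DD_lR$ into $R\DD$ exactly.

The error of a replacement at $x\in V_a$ is
\begin{equation}\label{eq:error}
(AS_bF_x)(x)-(S_a\mathcal LF_x)(x),\qquad F_x(y)=K(x,y)\phi_b(y).
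\end{equation}
Here $\phi_b$ is a component of $\chi_b\psi$ or of $c(\xi_b)^*\chi_b\psi$, and we cut off $K$ smoothly at a fixed distance from the diagonal. The function $F_x$ has values in the single vector space $(\cS\otimes E)_x$, so scalar estimates apply to it.

\emph{Finite $k$.} Let $o\in\{1,2\}$ be the order of $\mathcal L$. We have $\sigma(t)=t+O(t^{n+1})$ and $\Pi(p)=1+O(|p|^n)$. With \eqref{eq:reproduce} and Taylor's formula, this bounds \eqref{eq:error} by $Cl^{n-o}$ times the $C^n$-norm of $F_x$ on the ball of radius $Cl$ about $x$. Let $M_j(x)$ be the $C^j$-norm of $\psi$ on that ball. Since $K(x,x)=0$, the norm of $F_x$ is at most $C(lM_n(x)+M_{n-1}(x))$. The Sobolev inequality on balls of radius comparable to $l$, together with \eqref{eq:weyl}, gives
$$
l^d\sum_xM_j(x)^2\le C\sum_{i=0}^dl^{2i}\|\psi\|^2_{H^{j+i}}\le C\nu^{2j}\qquad(\nu l\le1).
$$
In $\DD_l$, the matrices with $o=2$ carry no extra factor, and those with $o=1$ carry at most $l^{-1}$. So the total error is at most $Cl^{n-2}\nu^{n-1}=Cl^{-1}(\nu l)^{2k+3}$. The same argument with $P_{xy}$ in place of $K(x,y)$ gives
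\begin{equation}\label{eq:JR}
\|\cJ_a^*\chi_a\psi-(R\psi)_a\|+\|\cJ_a(R\psi)_a-\chi_a\psi\|\le C(\nu l)^n.
\end{equation}

\emph{Infinite $k$.} Choose $\delta$ so that $2\delta|\zeta|\le|\zeta|_g$ for covectors $\zeta$ in all the charts $U_a$, where $|\zeta|$ is the coordinate norm. By \eqref{eq:weyl} it suffices to treat a unit eigenvector $\psi$ with eigenvalue $|\lambda|\le\delta/l$. For $|\zeta|\ge1/l$ the matrix $\Sigma=\diag(ic(\zeta),-ic(\zeta))-\lambda$ is invertible. Its inverse and all $x$-derivatives of the inverse are $O(|\zeta|^{-1})$. For a smooth section $\theta$ compactly supported in the chart, pairing $(\DD-\lambda)(e^{i\zeta\cdot x}\Sigma^{-1}\theta)$ with $\psi$ gives
$$
\langle e^{i\zeta\cdot x}\theta,\psi\rangle=-\langle e^{i\zeta\cdot x}\DD\Sigma^{-1}\theta,\psi\rangle .
$$
By iteration this decays faster than any power of $|\zeta|$, uniformly for $\theta$ in bounded sets of test sections.

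Consequently $F_x$, its derivatives, and their products with smooth coefficients supported in a chart have Fourier support in $\{|\zeta|\le1/l\}$ in that chart, up to $O(l^\infty)$ in every $C^j$-norm. On these frequencies $\partial_\mu^l=\partial_\mu$ and $\Pi(\hat p)=1$, and both identities in \eqref{eq:reproduce} are exact. So \eqref{eq:error} is $O(l^\infty)$ uniformly in $x$, and so is the left side of \eqref{eq:JR}.

In both cases, up to the errors just estimated,
$$
\|R\psi\|^2\approx\sum_a\langle\chi_a\psi,\cJ_a(R\psi)_a\rangle\approx\sum_a\|\chi_a\psi\|^2=1.
$$
For finite $k$ we finally decrease $\delta$ to obtain $\eta\le\frac12$.
\end{proof}

\subsection{Absence of further doublers}

We now show that $R$ accounts for all of the low spectrum of $\DD_l$. Fix a smooth unitary frame of $\cS\otimes E$ near each $\overline U_a$. In these frames define a seminorm on $\cK$ by
$$
[u]^2=\sum_{a,\mu}\|(e^{i\hat p_\mu}-1)u_a\|^2\le4d\|u\|^2 .
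$$
We also use the operators $(\cN_au)(z)=l^{-1}\sum_y\varphi_y(z)K(z,y)u(y)$ and $Q_{ab}=\cJ_a^*m_{ab}\cJ_b$. Note that
\begin{equation}\label{eq:Q}
\langle u,Qu\rangle=\sum_a\|\cJ_au_a\|^2-\Big\|\sum_a\chi_a\cJ_au_a\Big\|^2\ge0 .
\end{equation}

\begin{lma}\label{lma:interp}
For $u\in\cK_a$,
$$
\big|\|\cJ_au\|-\|u\|\big|+l\|\nabla\cJ_au\|+\|\cN_au\|\le C_0[u]+Cl\|u\| .
$$
\end{lma}

\begin{proof}
At a cost of $Cl\|u\|$ we may replace $P_{zy}$ by $1$ and $v_{zy}$ by $y-z$, and let $\nabla$ act on $\varphi$ alone. Let $y_z$ be the point of $l\Z^d$ nearest to $z$, and write $u(y)=u(y_z)+(u(y)-u(y_z))$. By \eqref{eq:reproduce}, the first summand contributes nothing to $\nabla\cJ_au$ or $\cN_au$. To $\cJ_au$ it contributes $\varrho_a^{-1}u(y_z)$, which has norm $\|u\|$. The second summand contributes at most $C_0[u]$ in each case, by the decay of $\varphi$ and $\nabla\varphi$ and the bound $\|u(\cdot+lj)-u\|\le|j|_1[u]$.
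\end{proof}

\begin{lma}\label{lma:structure}
Put $\Theta=\bigoplus_al\Cl(A_a^+)$ and $X_0=\bigoplus_a(W(\hat p)+\pi_a)+\epsilon Q\ge0$, with $W(\hat p)$ compressed to $V_a$. Then
$$
l\DD_l=\begin{pmatrix}\Theta&X\\X^*&-\Theta\end{pmatrix}+O(l),\qquad X=X_0+\Xi+\epsilon\Psi,
$$
where for unit vectors $u,u'\in\cK$, uniformly in $\epsilon\le1$:
\begin{enumerate}
\item $\Xi+\Xi^*=O(l)$ and $\|\Xi u\|^2\le C_0\langle u,X_0u\rangle$;
\item $|\langle u',\Psi u\rangle|\le C_0[u][u']+Cl$;
\item $[u]^2\le C_0\big(\|\Theta u\|^2+\langle u,X_0u\rangle\big)+Cl$.
\end{enumerate}
\end{lma}

\begin{proof}
The terms $l\Cl(I^\pm_{ab})$ and $l\Phi$ are $O(l)$. Within a patch,
$$
K(x,x+lj)=l\sum_\mu j^\mu c(\partial_\mu)+O(l^2|j|^2),
$$
and multipliers commute with smooth coefficients up to $O(l)$. Multiplying a Fourier coefficient by $j^\mu$ amounts to applying $-i\partial/\partial p_\mu$ to the symbol. Writing $\sigma_\mu=\sigma(\hat p_\mu)$ and $\sigma'_\mu=\sigma'(\hat p_\mu)$, we find
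\begin{align}
l\Cl(A_a^\pm)&=\pm ic(\partial_1)g^{11}\sigma_1'\sigma_1+i\sum_{\mu,\nu\ge2}c(\partial_\mu)g^{\mu\nu}\sigma_\mu'\sigma_\nu+O(l),\label{eq:Asymbol}\\
\Cl(B_a)&=c(\xi_a)\sigma_1'\Pi(\hat p)+|\partial_1|^{-1}\sum_{\mu\ge2}c(\partial_\mu)\sigma_1(\partial_\mu\Pi)(\hat p)+O(l).\notag
\end{align}
The matrix $c(\xi_a)$ commutes with $c(\partial_1)$ and anticommutes with $c(\partial_\mu)$ for $\mu\ge2$. So $l\hat cT^-\hat c^*=-\Theta+O(l)$. The formula for $X$ holds with
$$
\Xi=-\bigoplus_a|\partial_1|^{-1}\sum_{\mu\ge2}c(\partial_\mu)c(\xi_a)^*\sigma_1(\partial_\mu\Pi)(\hat p),\qquad\Psi=\Cl(G)\hat c^*-Q .
$$

(1) The matrices $c(\partial_\mu)c(\xi_a)^*$ are skew for $\mu\geq2$, and the multipliers have real symbols. The bound on $\|\Xi u\|$ follows from \eqref{eq:symbols}.

(2) For $u'\in\cK_a$ and $u\in\cK_b$ of norm at most one,
$$
\langle u',\Cl(G_{ab})u\rangle=\int_Mm_{ab}(z)\sum_{x,y}\varphi_x(z)\,\partial_{\xi_b}\varphi_y(z)\,\langle u'(x),K(x,y)u(y)\rangle .
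$$
Up to terms quadratic in the distances between $x,y,z$, we have
$$
K(x,y)=P_{xz}\big(c(v_{zy})-c(v_{zx})\big)P_{zy}.
$$
Also $\nabla_{\xi_b}K(z,y)=-c(\xi_b)P_{zy}+O(\dist(z,y))$, the derivative being in $z$. Hence
\begin{align*}
\langle u',\Cl(G_{ab})u\rangle={}&\langle\cJ_au',m_{ab}c(\xi_b)\cJ_bu\rangle+\langle\cJ_au',m_{ab}\,l\nabla_{\xi_b}\cN_bu\rangle\\
&+\langle\cN_au',m_{ab}\,l\nabla_{\xi_b}\cJ_bu\rangle+O(l).
\end{align*}
Integrate by parts in the second term. By Lemma \ref{lma:interp}, the second and third terms are then at most $C_0[u][u']+Cl$. Now replace $u$ by $\hat c^*u$, and use $\cJ_b\hat c^*=c(\xi_b)^*\cJ_b+O(l)$ and $[\hat c^*u]\le[u]+Cl$.

(3) Let $\Theta'$ be the leading term of \eqref{eq:Asymbol} with the plus sign, without restricting its output to $V_a$. Outside $V_a$, the function $\Theta'u_a$ depends only on values of $u_a$ near $\partial\Omega_a$, where $\pi_a=1$. So $\|\Theta'u_a\|\le\|\Theta u_a\|+C_0\|\pi_au_a\|+Cl$. Since $\sigma'=1-\omega$,
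$$
\Theta'=i\sum_\nu c(dx^\nu)\sigma_\nu-i\sum_{\mu,\nu}c(\partial_\mu)g^{\mu\nu}\omega(\hat p_\mu)\sigma_\nu .
$$
Applied to $u_a$, the second sum has squared norm at most $C_0\langle u_a,W(\hat p)u_a\rangle$. By the Clifford relations, the first has squared norm
$$
\sum_{\mu,\nu}\langle\sigma_\mu u_a,g^{\mu\nu}\sigma_\nu u_a\rangle+O(l)\ge c_0\sum_\nu\|\sigma_\nu u_a\|^2-Cl .
$$
The claim now follows from \eqref{eq:symbols} and Plancherel's theorem.
\end{proof}

\begin{prop}\label{prop:stable}
One can fix $\epsilon$, independently of the background, so that for $1\le\nu\le\delta/l$ and all $u\in\cK\oplus\cK$ orthogonal to $R\cH_\nu$,
$$
\|\DD_lu\|\ge(c_0l\nu^2-C)\|u\| .
$$
\end{prop}

\begin{proof}
Let $u=(u_1,u_2)$ be a unit vector. Put $h=l\|\DD_lu\|\le C_0$, $\mathsf n=\sum_i\langle u_i,X_0u_i\rangle$ and $[u]^2=\sum_i[u_i]^2$. Take the real part of the inner product of $l\DD_lu$ with $(u_2,u_1)$. The terms with $\Theta$ cancel, so parts (1) and (2) of Lemma \ref{lma:structure} give
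\begin{equation}\label{eq:dissipation}
\mathsf n\le h+C_0\epsilon[u]^2+Cl .
\end{equation}
Since $0\le X_0\le C_0$, the same two parts give
$$
\|Xu_i\|^2+\|X^*u_i\|^2\le C_0(\mathsf n+\epsilon[u]^2)+Cl .
$$
The two rows of $l\DD_lu$ then yield $\|\Theta u_i\|^2\le C_0(h+\mathsf n+\epsilon[u]^2)+Cl$. Together with part (3) and \eqref{eq:dissipation}, this gives
$$
[u]^2\le C_0(h+\epsilon[u]^2)+Cl .
$$
This $C_0$ depends neither on $\epsilon$ nor on the background. Fix $\epsilon\le1$ with $C_0\epsilon\le\frac12$. Using \eqref{eq:dissipation} once more, we obtain, with new constants,
\begin{equation}\label{eq:energy}
[u]^2+\langle u,Qu\rangle\le C_0h+Cl .
\end{equation}

Let $\psi=\sum_a\chi_a\cJ_au_a\in\cH$, and let $\psi'$ be its projection to $\cH_\nu$. Since $u\perp R\psi'$, Proposition \ref{prop:consistent} gives
$$
\|\psi'\|^2=\sum_a\langle\cJ_a^*\chi_a\psi'-(R\psi')_a,u_a\rangle\le\tfrac12\|\psi'\| .
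$$
By Lemma \ref{lma:interp}, $\|\psi-\psi'\|\le\nu^{-1}\|\DD\psi\|\le(\nu l)^{-1}(C_0[u]+Cl)$. The same lemma and \eqref{eq:Q} give
$$
1\le\|\psi\|+\langle u,Qu\rangle^{1/2}+C_0[u]+Cl .
$$
Combining these with \eqref{eq:energy} and $\nu l\le1$, we get $\frac12\le(\nu l)^{-1}(C_0h+Cl)^{1/2}$. Thus $h\ge c_0(\nu l)^2-Cl$.
\end{proof}

\subsection{Eigenvalues and the spectral action}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $|\DD|$, and $\lambda^l_1\le\lambda^l_2\le\cdots$ those of $|\DD_l|$. Put $\lambda_j^l=\infty$ for $j>2\dim\cK$. We may assume $c_0\le1$ in Proposition \ref{prop:stable}.

\begin{prop}\label{prop:eigen}
Let $1\le\nu\le\delta/l$ and $0\le\mu\le c_0l\nu^2-C-C\eta/l$. Then, for all $j$,
$$
|\min(\lambda_j^l,\mu)-\min(\lambda_j,\mu)|\le C\eta/l .
$$
\end{prop}

\begin{proof}
Let $R_\nu=R|_{\cH_\nu}$. By Proposition \ref{prop:consistent}, the map $V=R_\nu(R_\nu^*R_\nu)^{-1/2}$ is an isometry onto $R\cH_\nu$ with $\|V-R_\nu\|\le C\eta$. Hence $\|\DD_lV-V\DD|_{\cH_\nu}\|\le C\eta/l$. So $\DD_l$ is within $C\eta/l$ of $V\DD V^*\oplus D'$, where $D'$ is the compression of $\DD_l$ to $(R\cH_\nu)^\perp$. Proposition \ref{prop:stable} gives $|D'|\ge\mu$. Since $\mu\le\nu$, the direct sum and $\DD$ have the same singular values below $\mu$. Ordered singular values change by at most the norm of a perturbation, and the claim follows.
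\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:quiver}, it suffices to compare $\Tr f(\DD_l/\Lambda)$ with $\Tr f(\DD/\Lambda)$.

Let $k=\infty$. Take $\nu=\delta/l$, $\kappa=c_0\delta^2/2$ and $\mu=\kappa/l$. This $\kappa$ does not depend on the background. For $\Lambda\le\mu$ and $x\ge0$ we have $f(x/\Lambda)=f(\min(x,\mu)/\Lambda)$. Only $O(l^{-d})$ indices contribute to either trace, and by Proposition \ref{prop:eigen} each contributes an error $O(l^\infty)$. This proves (2).

Let $k<\infty$. For $1\le\lambda\le\kappa_1/l$ take $\nu=C_1(\lambda/l)^{1/2}$, with $C_1\geq1$ so large that $c_0l\nu^2-C\ge4\lambda$. Then $\eta/l\le C\lambda(\lambda l)^k$. If $\kappa_1>0$ is small enough, we have $\nu\le\delta/l$, we may take $\mu=3\lambda$, and
\begin{equation}\label{eq:compare}
|\min(\lambda_j^l,3\lambda)-\min(\lambda_j,3\lambda)|\le C\lambda(\lambda l)^k\le\lambda/2 .
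\end{equation}

If $1+\lambda_j\le\kappa_1/l$, use \eqref{eq:compare} with $\lambda=1+\lambda_j$. It gives
$$
|\lambda_j^l-\lambda_j|\le Cl^k(1+\lambda_j)^{k+1}\le(1+\lambda_j)/2 .
$$
By the mean value theorem and \eqref{eq:weyl}, these indices contribute an error of at most
$$
C\Lambda^{-1}l^k\sum_j(1+\lambda_j)^{k+1}(1+\lambda_j/\Lambda)^{-d-k-2}\le C\Lambda^d(\Lambda l)^k .
$$
For the other indices, \eqref{eq:compare} with $\lambda=\kappa_1/l$ shows that $\lambda_j$ and $\lambda_j^l$ are both at least $\kappa_1/4l$. By the decay of $f$, \eqref{eq:weyl} and $\dim\cK=O(l^{-d})$, they contribute $O(l^{-d}(\Lambda l)^{d+k})$ to either trace. This proves (1).
\end{proof}

\section{The spectral action on the cubic lattice}\label{sec:cubic}

Let $M=\R^d/\Z^d$ with the trivial spin structure, and let $\Gamma$ be the cubic lattice of spacing $l$, where $1/l$ is an integer. Take $w_e=-1/2l$ and let $L_e$ be the holonomy of $\nabla^E$. As in the continuum limit of \cite{MvS}, put $D_v=\Phi(v)$ in \eqref{eq:dirac}. The operator makes sense for every $\Phi$, although it comes from a representation in $\cC$ only when $\Phi$ is parallel along the edges.

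Let $U_\mu$ be the covariant shift by $l$ in direction $\mu$. Put $s_\mu=(U_\mu-U_\mu^*)/2i$, $c_\mu=(U_\mu+U_\mu^*)/2$ and $\gamma_\mu=ic(\partial_\mu)$. Then
$$
lD_{\Gamma,L}=\sum_\mu\gamma_\mu s_\mu+l\gamma\Phi .
$$
A smooth even function can be written as $f(x)=\phi(x^2)$ with $\phi$ smooth. Below, $\langle\cdot\rangle$ is the average over $p\in[-\pi,\pi]^d$, with $\phi$ and its derivatives evaluated at $\sum_\mu\sin^2p_\mu$.

\begin{thm}\label{thm:cubic}
For every smooth even $f$ and every background,
\begin{align*}
\Tr f(lD_{\Gamma,L})=2^{d/2}l^{4-d}\int_M\tr\Big(&l^{-4}\langle\phi\rangle+l^{-2}\langle\phi'\rangle\Phi^2+\tfrac12\langle\phi''\rangle\Phi^4\\
&+\tfrac12\langle\phi''\cos^2p_1\rangle\sum_\mu(\nabla_\mu\Phi)^2+\beta_f\sum_{\mu<\nu}F_{\mu\nu}^2\Big)+O(l^{6-d}),
\end{align*}
where $\beta_f=\big\langle\phi''\cdot\big(\tfrac12\cos^2p_1\cos^2p_2-\tfrac16\cos2p_1\cos2p_2\big)\big\rangle$.
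\end{thm}

The second term of $\beta_f$ is the Landau--Peierls term of orbital magnetism \cite{Pe}. We include its derivation.

\begin{proof}
\emph{Reduction to polynomials.} Lift the background to $\R^d$ and use the radial gauge, in which the fields and their derivatives grow at most polynomially. For $|h|\le1$, pull the fields back along $j\mapsto x+hj$, and let $D(x,h)=\sum\gamma_\mu s_\mu+h\gamma\Phi$ be the resulting operator over $\Z^d$. It is uniformly bounded, so we may take $f$ compactly supported.

The derivatives of its entries in $(x,h)$ grow polynomially in $j$. Its iterated commutators with $j$ are bounded. So on every polynomially weighted $\ell^2$ space, the norm of $e^{itD(x,h)}$ grows polynomially in $t$. By Duhamel's formula and Fourier inversion, the trace $\mathsf g(x,h)$ of the $(0,0)$ entry of $f(D(x,h))$ is smooth, and each of its derivatives is bounded by a $C^m$-norm of $f$. The entries $(0,j)$ decay faster than any power of $|j|$. Summing over periods, we obtain
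$$
\Tr f(lD_{\Gamma,L})=\sum_x\mathsf g(x,l)+O(l^\infty).
$$

The reflection $j\mapsto-j$ turns $D(x,-h)$ into $-D(x,h)$, so $\mathsf g$ is even in $h$. Riemann sums of smooth periodic functions have error $O(l^\infty)$. Therefore $l^d\Tr f(lD_{\Gamma,L})=b_0+b_2l^2+b_4l^4+O(l^6)$, with coefficients continuous in a $C^m$-norm of $f$ on a fixed interval. It suffices to identify them when $\phi$ is a polynomial.

\emph{The spin and Higgs terms.} We have $(lD_{\Gamma,L})^2=H+V$, where $H=\sum s_\mu^2$ and
\begin{align*}
V&=l^2\Phi^2+\sum_{\mu<\nu}\gamma_\mu\gamma_\nu[s_\mu,s_\nu]+l\sum_\mu\gamma_\mu\gamma[s_\mu,\Phi]\\
&=l^2\Big(\Phi^2-i\sum_{\mu<\nu}\gamma_\mu\gamma_\nu F_{\mu\nu}c_\mu c_\nu-i\sum_\mu\gamma_\mu\gamma(\nabla_\mu\Phi)c_\mu\Big)+O(l^3).
\end{align*}
Since $V=O(l^2)$ and $[H,V]=O(l^3)$,
\begin{equation}\label{eq:taylor}
\Tr\phi(H+V)=\Tr\phi(H)+\Tr\phi'(H)V+\tfrac12\Tr\phi''(H)V^2+O(l^{5-d}).
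\end{equation}
The matrices $1$, $-i\gamma_\mu\gamma_\nu$ and $-i\gamma_\mu\gamma$ are orthonormal for the normalized spinor trace. So the linear term is exactly $l^2\Tr\phi'(H)\Phi^2$. In the quadratic term we may freeze the coefficients and replace $U_\mu$ by $e^{ip_\mu}$, with error $O(l^{5-d})$. This gives the terms in $\Phi^4$ and $(\nabla_\mu\Phi)^2$, and the first term of $\beta_f$.

\emph{The orbital term.} We have $H=\frac d2-\frac14\sum(U_\mu^2+U_\mu^{*2})$. A diagonal entry of $\phi(H)$ is thus a finite sum of holonomies of closed walks with steps of length two. The real coefficients are invariant under reversal of the walk and under coordinate reflections. If a walk has signed areas $a_{\mu\nu}$, the mean of its holonomy and that of its reverse is
$$
1-\tfrac12l^4\Big(\sum_{\mu<\nu}a_{\mu\nu}F_{\mu\nu}\Big)^2+O(l^5).
$$
In particular the diagonal of $\phi'(H)$ is $\langle\phi'\rangle+O(l^4)$, which settles the linear term in \eqref{eq:taylor}. Products of areas in different planes cancel by reflection. It remains to sum $a_{\mu\nu}^2$ over the walks of $\phi(H)$.

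Take $\phi(y)=e^{-ty}$, as a power series in $t$. Walks with the same numbers $n_\mu$ of steps in each direction have the same coefficient. We can average over their orderings by giving the steps independent uniform times. Let the $\mu$-steps have signs $\varepsilon_i$ and times $\tau_i$, and the $\nu$-steps signs $\varepsilon_j'$ and times $\tau'_j$. Then
$$
a_{\mu\nu}=2\sum_{i,j}\varepsilon_i\varepsilon_j'\operatorname{sgn}(\tau_j'-\tau_i).
$$
The product of the sign functions for $(i,j)$ and $(i',j')$ has mean $\frac13(\delta_{ii'}+\delta_{jj'}+\delta_{ii'}\delta_{jj'})$. Since $\sum\varepsilon_i=\sum\varepsilon'_j=0$, the mean of $a_{\mu\nu}^2$ is $\frac43n_\mu n_\nu$.

The generating function of the closed walks is $\langle e^{-td/2}\prod_\mu e^{(t/2)\cos2p_\mu}\rangle$, and a factor $n_\mu$ inserts $\frac t2\cos2p_\mu$. So the weighted sum of $a_{\mu\nu}^2$ is $\frac13\langle\phi''\cos2p_\mu\cos2p_\nu\rangle$. Comparing powers of $t$ gives this for all polynomials. Multiplying by $-\frac12$ yields the second term of $\beta_f$.
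\end{proof}

\begin{rem}
For $d=4$ and $f(x)=x^4$, the non-constant part of the action is
$$
\int_M\tr\Big(\tfrac12F_{\mu\nu}F^{\mu\nu}+2\nabla_\mu\Phi\nabla^\mu\Phi+16l^{-2}\Phi^2+4\Phi^4\Big)+O(l^2).
$$
These are the four terms of the continuum limit in \cite{MvS}, though not all with the numerical coefficients printed there.

The sign of the Yang--Mills term depends on $f$. For $f(x)=x^{2m}$ with $m$ large, $\phi''$ concentrates where all $\sin^2p_\mu=1$. There the second factor in $\beta_f$ equals $-\frac16$, so $\beta_f<0$. At $\Lambda=l^{-1}$ the couplings of the cubic lattice thus involve the whole Brillouin zone, whereas the dimensionless couplings in Corollary \ref{corl:4d} involve only $f(0)$.
\end{rem}

\begin{rem}
For any $\varepsilon>0$, Theorem \ref{thm:main}(1) with $k$ large gives an error tending to zero, with bounded valence, for $\Lambda\le l^{-1+\varepsilon}$. At $\Lambda\propto l^{-1}$ we use valence $O(\log^{2d}(1/l))$. We do not know whether the logarithm can be removed.
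\end{rem}

\end{document}
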